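\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}

\title{The Complexity of Valued CSPs with Congruence Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a valued constraint satisfaction problem (VCSP) one minimizes a sum of cost functions taken from a fixed language over a finite domain. We ask how the complexity changes when the assignment must also satisfy a global congruence. For submodular set functions and prime-power moduli the problem remains polynomial, by a theorem of N\"agele, Sudakov and Zenklusen. Their argument uses the distributive lattice of subsets, which most tractable VCSPs lack.

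We settle the prime-power case for all finite-valued cores, and for all general-valued languages that can softly prefer each label, including all conservative languages. For each such language, the constrained problem is polynomial if the unconstrained one is, and NP-hard otherwise. The reason is a pinning theorem: a cheapest assignment on which a given low-degree polynomial does not vanish is an unconstrained optimum once a constant number of variables have been fixed. The proof combines the exactness of the basic LP relaxation after feasibility preprocessing, due to Kolmogorov, Krokhin and Rol\'inek, with the dual Ramsey theorem.
\end{abstract}

\section{Introduction}

Many optimization problems come with one global side condition that is a congruence. The minimum odd cut problem~\cite{PR} is the classical example, and parity constraints are a main ingredient of the algorithm for bimodular integer programs~\cite{AWZ}. Such a condition involves all the variables at once, and it destroys the closure properties on which algorithms for the underlying problem rely.

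For objectives that are sums of local terms, the underlying problems are well understood. They are the valued constraint satisfaction problems $\VCSP(\Gamma)$, where $\Gamma$ lists the permitted terms, and each of them is either polynomial or NP-hard. The polynomial cases include sums of submodular functions on arbitrary finite lattices, sums of bisubmodular and $k$-submodular functions~\cite{KTZ}, and the tractable minimum 0-extension problems~\cite{Hirai}. This paper studies which of these problems stay polynomial under a congruence constraint.

\medskip
{\bf Related Work.}
Submodular set functions can be minimized over sets of prescribed parity~\cite{GLS} and over the more general parity families of Goemans and Ramakrishnan~\cite{GR}. N\"agele, Sudakov and Zenklusen~\cite{NSZ} handled every fixed prime-power modulus, and theirs is the result closest to ours. Their algorithm fixes a constant number of elements in all possible ways and minimizes without the congruence. Their analysis uncrosses the resulting minimizers and applies inclusion--exclusion. Brakensiek, Gopi and Guruswami~\cite{BGG} recast this analysis in terms of low-degree polynomials and used it to study Boolean CSPs with a modular constraint. Recently, Mizutani~\cite{Miz} treated complements of hierarchical families and showed how to find the $j$-th smallest value of a submodular function for fixed $j$.

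All these results concern Boolean variables, and through ring families they reach distributive lattices. We know of no corresponding result for $k$-submodular functions, non-distributive lattices or 0-extension, even for parity.

Without side conditions, finite-valued languages were classified by Thapper and \v{Z}ivn\'y~\cite{TZ} and conservative languages by Kolmogorov and \v{Z}ivn\'y~\cite{KZ}. Kolmogorov, Krokhin and Rol\'inek~\cite{KKR} reduced the general case to the CSP dichotomy, which was then proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. The key idea of~\cite{KKR} is that the basic LP relaxation becomes exact once each variable is restricted to the labels that it takes in feasible solutions.

\medskip
{\bf Our Contribution.}
We prove a dichotomy for VCSPs with a congruence constraint over any fixed abelian group of prime-power order (Theorem~\ref{thm:main}). It covers every language with \emph{soft constants}, and hence every finite-valued core and every conservative language. The boundary is the same as without the constraint.

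The algorithm is the enumeration used in~\cite{NSZ}, and the work lies in proving that it is correct (Theorem~\ref{thm:pin}). We keep the final inclusion--exclusion step of~\cite{NSZ,BGG}. That step needs a way to merge several improvements of an assignment into a single improvement whose label at a variable is determined by a bounded amount of information about that variable. For submodular set functions one takes the union. A general tractable language has no such operation.

We first construct a \emph{random} merging procedure whose marginals are determined by bounded information. We then remove the randomness using the idea of~\cite{KKR}. It is applied to an auxiliary instance whose variables are words, in which the required feasible solutions are supplied by term operations. The dual Ramsey theorem turns the solutions of this instance into the merged assignment. Our use of two-element subalgebras is inspired by~\cite{TZ}.

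Two cases are not covered: groups whose order is not a prime power, and languages to which soft constants cannot be added without losing tractability. Horn-SAT is an example of the latter.

\section{Preliminaries}

\subsection{Valued CSPs and side conditions}

We fix a finite domain $D$ and write $[n]=\{1,\dots,n\}$. A \emph{cost function} is a map $f:D^V\to\Q\cup\{\infty\}$ with $V$ finite, and $\dom f$ is the set on which it is finite. A \emph{language} $\Gamma$ is a finite set of cost functions. An instance $\mathcal I$ of $\VCSP(\Gamma)$ is a sum
\[
f_{\mathcal I}(x)=\sum_t f_t(x_{v(t,1)},\dots,x_{v(t,n_t)}),\qquad x\in D^V,\quad f_t\in\Gamma,
\]
in which a variable may be repeated within a term. Its minimum is $\Opt(\mathcal I)$.

\begin{definition}
Let $G$ be a finite abelian group. An instance of $\VCSP_G(\Gamma)$ consists of an instance $\mathcal I$ of $\VCSP(\Gamma)$, maps $w_v:D\to G$ for $v\in V$, and an element $c\in G$. The task is to minimize $f_{\mathcal I}$ over the $x\in\dom f_{\mathcal I}$ with $\sum_v w_v(x_v)=c$, or to report that there is no such $x$.
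\end{definition}

A function from $D^V$ to a field has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ variables. The next lemma is standard; compare~\cite{NSZ,BGG}.

\begin{lemma}\label{lem:lucas}
If $|G|$ is a power of the prime $q$, then the indicator of the condition $\sum_vw_v(x_v)=c$ has degree at most $|G|-1$ over $\mathbb F_q$.
\end{lemma}
\begin{proof}
Let $G=\mathbb Z_m$, represented by $0,\dots,m-1$, and put $M(x)=m-1-c+\sum_vw_v(x_v)\in\mathbb Z_{\ge0}$. By Lucas's theorem, $\binom{M(x)}{m-1}$ is $1$ modulo $q$ if $M(x)\equiv-1\pmod m$, and $0$ otherwise. By Vandermonde's identity it has degree at most $m-1$. For a product of cyclic groups, multiply the indicators.
\end{proof}

\subsection{Fractional polymorphisms, soft constants, cores}

Operations $g:D^p\to D$ act on tuples coordinatewise. A probability distribution $\omega$ on such operations is a \emph{fractional polymorphism} of $f$ if
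\begin{equation}\label{eq:fpol}
\sum_{g\in\supp(\omega)}\omega(g)\,f(g(x^1,\dots,x^p))\le\frac1p\sum_{i=1}^pf(x^i)
\qquad\text{for all }x^1,\dots,x^p\in\dom f .
\end{equation}
We then also say that $f$ \emph{admits} $\omega$. We call $\omega$ \emph{cyclic} if $p\ge2$ and every $g\in\supp(\omega)$ is invariant under cyclic shifts of its arguments. A language \emph{expresses} the functions obtained from its instances by minimizing over some of the variables. These functions admit every fractional polymorphism of the language.

\begin{definition}
A family of \emph{soft constants} consists of functions $u_a:D\to\Q$, one for each $a\in D$, such that $a$ is the unique minimizer of $u_a$. A language \emph{has soft constants} if it expresses such a family.
\end{definition}

If soft constants admit $\omega$, then $g(a,\dots,a)=a$ for all $g\in\supp(\omega)$ and $a\in D$. Consequently the \emph{crisp constants} admit $\omega$ too. These are the unary functions that are $0$ at one label and $\infty$ elsewhere.

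\begin{example}\label{ex:soft}
A conservative language contains all unary $\{0,1\}$-valued functions, so it has soft constants. On a lattice, $u_a(x)=[x\not\ge a]+[x\not\le a]$ is submodular. On the star with centre $0$ and leaves $1,\dots,k$, the distance to any fixed vertex is $k$-submodular. In a 0-extension problem, the distances to the terminals are soft constants.
\end{example}

\begin{theorem}[\cite{KO,KKR,Bul,Zhuk}]\label{thm:known}
Let $\Gamma$ contain the crisp constants. If $\Gamma$ has a cyclic fractional polymorphism, then $\VCSP(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard.
\end{theorem}

A finite-valued language $\Gamma$ is a \emph{core} if all operations in the supports of its unary fractional polymorphisms are injective. Let $\Gamma_c\supseteq\Gamma$ consist of the functions obtained from those of $\Gamma$ by fixing some, possibly none, of their arguments.

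\begin{proposition}[\cite{HKP}, see also \cite{TZ}]\label{prop:core}
If $\Gamma$ is a finite-valued core, then $\Gamma_c$ has soft constants, and $\VCSP(\Gamma)$ is NP-hard whenever $\VCSP(\Gamma_c)$ is.
\end{proposition}

\subsection{Basic LP relaxation}

A solution of the \emph{basic LP relaxation} of $\mathcal I$ has a distribution $\mu_t$ on $\dom f_t$ for each term and a distribution $\alpha_v$ on $D$ for each variable, such that the $i$-th marginal of $\mu_t$ is $\alpha_{v(t,i)}$. Its value is $\sum_t\E_{\mu_t}f_t$, and $\BLP(\mathcal I)$ is the least possible value. Let $\bar{\mathcal I}$ be $\mathcal I$ with each variable $v$ restricted to the labels $\{x_v: x\in\dom f_{\mathcal I}\}$.

\begin{theorem}[{\cite[Theorem 3.4]{KKR}}]\label{thm:kkr}
If all terms of $\mathcal I$ admit a common cyclic fractional polymorphism, then $\Opt(\mathcal I)=\BLP(\bar{\mathcal I})$.
\end{theorem}

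\subsection{Words and the dual Ramsey theorem}

A word is a map $w:[n]\to D$. Its \emph{reduction} $\red(w)$ keeps only the first occurrence of each letter. A surjection $e:[N]\to[n]$ is \emph{rigid} if $\min e^{-1}(1)<\dots<\min e^{-1}(n)$, and $\RS(N,n)$ is the set of these maps. Rigid surjections are closed under composition, and they satisfy $\red(w\circ e)=\red(w)$.

\begin{theorem}[Graham and Rothschild \cite{GrR}]
For all $m\le n$ and $r$ there is an $N$ with the following property. For every $r$-colouring of $\RS(N,m)$ there is $e\in\RS(N,n)$ such that $\{c\circ e: c\in\RS(n,m)\}$ is monochromatic.
\end{theorem}

\begin{corollary}\label{cor:ramsey}
For all $n$ and $r$ there is an $N$ with the following property. For every $r$-colouring $\chi$ of $D^{[N]}$ there is $e\in\RS(N,n)$ such that, for $w\in D^{[n]}$, the colour $\chi(w\circ e)$ depends only on $\red(w)$.
\end{corollary}
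\begin{proof}
Every word $w$ equals $\red(w)\circ c$ for a rigid surjection $c$ onto some $[m]$ with $m\le|D|$. Colour each such $c$ by the list of the colours $\chi(t\circ c)$, where $t$ runs over the words of $m$ distinct letters. Apply the theorem once for each $m\le\min(n,|D|)$ and compose the resulting surjections.
\end{proof}

\section{Main Result}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a language with soft constants, and let $G$ be a finite abelian group of prime-power order. If $\Gamma$ has a cyclic fractional polymorphism, then $\VCSP_G(\Gamma)$ is solvable in polynomial time. Otherwise $\VCSP_G(\Gamma)$ is NP-hard.
\end{theorem}

In the second case $\VCSP(\Gamma)$ is already NP-hard, and we can take all $w_v$ and $c$ to be zero. Indeed, Theorem~\ref{thm:known} applies to $\Gamma$ with the crisp constants added, and a crisp constant can be simulated by polynomially many copies of a soft one. The first case rests on the following pinning theorem, in which $f$ need not be a sum of local terms.

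\begin{theorem}\label{thm:pin}
There is a constant $\gamma$, depending only on $|D|$, with the following property. Suppose that $f:D^V\to\Q\cup\{\infty\}$ is injective on $\dom f$, and that $f$ and a family of soft constants admit a common cyclic fractional polymorphism. Let $P$ be a function of degree at most $d$ from $D^V$ to any field, and let $x^*$ minimize $f$ over $\{x\in\dom f:P(x)\ne0\}$. Then there is $C\subseteq V$ with $|C|\le\gamma d$ such that $x^*$ minimizes $f$ over all $x$ with $x|_C=x^*|_C$.
\end{theorem}

Injectivity is only a matter of breaking ties. For $b\ne c$, the linear form $\sum_a\eta_a(u_a(b)-u_a(c))$ in the variables $\eta_a$ is nonzero, since the coefficient of $\eta_b$ is negative. So some positive rational combination $u=\sum_a\eta_au_a$ is injective on $D$. Let $V=[n]$. For small rational $\varepsilon>0$, the function $f(x)+\sum_i\varepsilon^iu(x_i)$ orders $\dom f$ first by $f$ and then lexicographically by $u(x_1),\dots,u(x_n)$. It is injective on $\dom f$, and it admits the same fractional polymorphism.

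The algorithm is now as follows. For every $C$ with $|C|\le\gamma d$ and every assignment to $C$ that has a feasible extension, compute the lexicographically first optimal extension. This takes $O(n)$ minimizations of $f$ with some variables fixed, by self-reduction. Together with Theorem~\ref{thm:known}, we obtain the next statement.

\begin{corollary}\label{cor:list}
Let $\Gamma$ have soft constants and a cyclic fractional polymorphism, and fix $d$. Given an instance $\mathcal I$, one can compute in polynomial time a list $L\subseteq\dom f_{\mathcal I}$ with the following property. For every field and every $P$ of degree at most $d$ that is not identically zero on $\dom f_{\mathcal I}$, the list contains a minimizer of $f_{\mathcal I}$ subject to $P\ne0$.
\end{corollary}

Theorem~\ref{thm:main} follows from this and Lemma~\ref{lem:lucas}. Applying it to $\Gamma_c$ and using Proposition~\ref{prop:core} gives the classification of finite-valued cores.

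\begin{corollary}
Let $\Gamma$ be a finite-valued core and let $|G|$ be a prime power. Then $\VCSP(\Gamma)$ and $\VCSP_G(\Gamma)$ are either both solvable in polynomial time or both NP-hard.
\end{corollary}

Polynomials over $\Q$ give side conditions of a different kind.

\begin{corollary}
Let $\Gamma$ be as in Corollary~\ref{cor:list}, and fix $j$. The $j$ smallest values of $f_{\mathcal I}$ can be found in polynomial time. So can a minimizer subject to $\sum_vw_v(x_v)\notin\{c_1,\dots,c_j\}$, for given rational $w_v$ and $c_i$.
\end{corollary}
\begin{proof}
If $\lambda_1<\dots<\lambda_{i-1}$ are the smallest values, use $P=\prod_{l<i}(f_{\mathcal I}-\lambda_l)$, with the infinite entries of the terms replaced by $0$. For the second claim use $P=\prod_l(\sum_vw_v(x_v)-c_l)$.
\end{proof}

The algorithm uses unconstrained minimization only as a black box, so it also works in the value-oracle model. For example, bisubmodularity is defined by a binary cyclic fractional polymorphism and is preserved by fixing variables. Example~\ref{ex:soft} with $k=2$ and the algorithm of~\cite{MF} therefore give the following.

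\begin{corollary}
For every fixed abelian group of prime-power order, a bisubmodular function given by a value oracle can be minimized under a congruence constraint in polynomial time.
\end{corollary}

\section{Proof of Theorem~\ref{thm:pin}: Reduction to merging improvements}

For the rest of the paper we fix $f$, $x^*$, the soft constants $u_a$ and the cyclic fractional polymorphism $\omega$ of arity $p$ from Theorem~\ref{thm:pin}. An assignment $z$ is \emph{cheap} if $f(z)<f(x^*)$. Its \emph{deviation set} is $S(z)=\{v:z_v\ne x^*_v\}$.

Let $\Sigma$ be the set of maps $\sigma$ from nonempty words of distinct letters to $D$ that send each one-letter word $a$ to $a$. Its size $s=|\Sigma|$ depends only on $|D|$. Given assignments $y^1,\dots,y^n$, a set $T=\{j_1<\dots<j_r\}\subseteq[n]$ and $\sigma\in\Sigma$, define
\[
\tau_v(T)=\red\bigl(x^*_v\,y^{j_1}_v\cdots y^{j_r}_v\bigr),\qquad z^{T,\sigma}_v=\sigma(\tau_v(T)).
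\]
We think of $z^{T,\sigma}$ as a substitute for the union of the $y^j$ with $j\in T$. It need not be feasible for every $\sigma$.

\begin{theorem}\label{thm:merge}
Suppose that every set of at most $|D|^2m$ variables is disjoint from the deviation set of some cheap assignment. Then there are assignments $y^1,\dots,y^n$ such that
\begin{itemize}
\item[(a)] every set of at most $m$ variables is disjoint from $S(y^j)$ for some $j$;
\item[(b)] for every nonempty $T\subseteq[n]$ there is $\sigma\in\Sigma$ such that $z^{T,\sigma}$ is cheap.
\end{itemize}
\end{theorem}

Let us deduce Theorem~\ref{thm:pin}, with $\gamma=|D|^2s$. If its conclusion fails, then Theorem~\ref{thm:merge} applies with $m=sd$. Put
\[
\Phi(T)=\prod_{\sigma\in\Sigma}P(z^{T,\sigma}).
\]
Expanding the product writes $\Phi$ as a sum of terms, each of which is a function of the words $\tau_v(T)$ with $v$ in some set $C$ of size at most $m$. By (a), there is a $j$ with $y^j_v=x^*_v$ for all $v\in C$. Adding $j$ to $T$ or removing it from $T$ changes none of these words. Hence the alternating sum over $T$ of each term vanishes, and
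\[
\sum_{T\subseteq[n]}(-1)^{|T|}\Phi(T)=0 .
\]
Since $\Phi(\emptyset)=P(x^*)^s\ne0$, some nonempty $T$ has $\Phi(T)\ne0$. By (b), one of the assignments $z^{T,\sigma}$ is cheap, and $P$ does not vanish on it. This contradicts the choice of $x^*$.

It remains to prove Theorem~\ref{thm:merge}. Section~\ref{sec:edges} identifies the simplest improvements of $x^*$, Section~\ref{sec:join} merges two of them, and Section~\ref{sec:merge} merges any number.

\section{Edges}\label{sec:edges}

Let $I$ be a finite set. A set $Q\subseteq D^I$ is \emph{closed} if it is preserved by all $g\in\supp(\omega)$. The least closed set containing $X$ is $\Sg(X)$. Its elements are the values on $X$ of \emph{terms}, that is, of compositions of these operations. A function $h:Q\to\mathbb R$ on a closed set is \emph{convex} if it satisfies~\eqref{eq:fpol}. Thus $\dom f$ is closed and $f$ is convex on it. The minimizers of a convex function form a closed set.

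For $e\in D^I$, the function
\[
U_e(x)=\sum_{i\in I}u_{e_i}(x_i)
\]
is convex, and $e$ is its unique minimizer.

\begin{definition}
A tuple $e\ne o$ is an \emph{edge at $o$} if $\{o,e\}$ is closed. Identifying $o$ with $0$ and $e$ with $1$ turns each $g\in\supp(\omega)$ into a Boolean operation. The indexed list $\kappa$ of these operations is the \emph{class} of the edge, and we call $e$ a \emph{$\kappa$-edge} at $o$.
\end{definition}

A tuple $e\ne o$ is a $\kappa$-edge at $o$ if and only if, for every $i$, either $e_i=o_i$ or the label $e_i$ is a $\kappa$-edge at $o_i$. The restrictions of $U_o$ and $U_e$ to $\{o,e\}$ show that both the indicator of $e$ and its negative are convex there. Hence the Boolean operations of a class satisfy
\begin{equation}\label{eq:mean}
\sum_g\omega(g)\,g(\xi_1,\dots,\xi_p)=\frac{\xi_1+\dots+\xi_p}{p}\qquad\text{for all }\xi\in\{0,1\}^p .
\end{equation}

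The next proposition says that edges account for all directions of descent. Its proof is in the appendix.

\begin{proposition}\label{prop:edges}
Let $Q$ be closed and let $o\in Q$.
\begin{itemize}
\item[(a)] If $h$ is convex on $Q$, $h(o)=0$ and $h$ takes a negative value, then $h(e)<0$ for some edge $e\in Q$ at $o$.
\item[(b)] For every $q\in Q$ there is a finite measure $\nu$ on the edges at $o$ in $Q$ such that $h(q)\ge\int h\,d\nu$ for all convex $h$ on $Q$ with $h(o)=0$.
\end{itemize}
\end{proposition}

Call $A\subseteq V$ \emph{critical} if it is inclusion-minimal among the deviation sets of cheap assignments. For such a set, let $y^A$ minimize $f$ among the edges $y\in\dom f$ at $x^*$ with $S(y)\subseteq A$. Apply Proposition~\ref{prop:edges}(a) to $f-f(x^*)$ on the closed set $\{z\in\dom f:S(z)\subseteq A\}$. It shows that $y^A$ exists and is cheap. Therefore $S(y^A)=A$.

\section{Constructing a random join}\label{sec:join}

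Fix the class $\kappa$ of some edge in $D$. Let $Z$ consist of $x^*$ and all $\kappa$-edges at $x^*$ in $\dom f$. We construct a random operation on $Z$ that imitates the union of sets.

Let $\Theta$ be the set of triples $(a,c,b)\in D^3$ in which each of $c$ and $b$ is either $a$ or a $\kappa$-edge at $a$. Let $o,\zeta,\eta\in D^\Theta$ be the three coordinate projections, in this order, and put $M=\Sg(o,\zeta,\eta)$. For $t\in M$ and $z,y\in Z$ define
\[
t[z,y]_v=t(x^*_v,z_v,y_v).
\]
The map $t\mapsto t[z,y]$ commutes with the operations and sends $o,\zeta,\eta$ to $x^*,z,y$. So its values lie in $\Sg(x^*,z,y)\subseteq\dom f$, and convex functions on $\dom f$ pull back to convex functions on $M$. If $t$ is a $\kappa$-edge at $o$, then $t[z,y]\in Z$.

Let $b$ be a $\kappa$-edge at $a$, and identify $a,b$ with $0,1$. The \emph{pattern} of $t\in M$ is the string
\[
t(a,b,a)\;t(a,a,b)\;t(a,b,b)\in\{0,1\}^3 .
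\]
It does not depend on the choice of $a$ and $b$, because all $\kappa$-edges carry the same Boolean operations. The patterns of $o,\zeta,\eta$ are $000$, $101$, $011$. Note also that $t(a,a,a)=a$ for all $a\in D$.

\begin{lemma}\label{lem:join}
There are probability distributions $\nu_\vee$ and $\nu_\wedge$ on the $\kappa$-edges at $o$ in $M$ with patterns $111$ and $001$ respectively, and a finite measure $\nu_0$ on the elements of $M$ with pattern $000$, such that
\begin{equation}\label{eq:join}
h(\zeta)+h(\eta)\ge\int h\,d\nu_\vee+\int h\,d\nu_\wedge+\int h\,d\nu_0
\end{equation}
for every convex $h$ on $M$ with $h(o)=0$.
\end{lemma}
\begin{proof}
For such $h$ and all $q,q'\in M$, convexity gives
\begin{equation}\label{eq:pad}
h(q)+h(q')\ge\sum_gp\,\omega(g)\,h(g(q,q',o,\dots,o)).
\end{equation}
Let $K$ be the set of $g\in\supp(\omega)$ whose Boolean operation in $\kappa$ sends $(1,0,\dots,0)$ to $1$. By cyclicity, the same operations send $(0,1,0,\dots,0)$ to $1$. By~\eqref{eq:mean}, $p\,\omega(K)=1$.

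Start with~\eqref{eq:pad} for $(q,q')=(\zeta,\eta)$, and regard the right-hand side as the integral of $h$ against a measure on $M$. Operations in $K$ produce the patterns $110$ and $111$, with masses $\theta$ and $1-\theta$, say. The other operations produce $000$ and $001$. By~\eqref{eq:mean}, the third bit is $1$ on total mass $2$, so pattern $001$ has mass $1+\theta$.

Next, couple the mass $\theta$ of pattern $110$ with mass $\theta$ of pattern $001$, and apply~\eqref{eq:pad} to each coupled pair. The result has pattern $111$ for $g\in K$ and pattern $000$ otherwise. Now patterns $111$ and $001$ have mass exactly $1$ each, and all remaining mass has pattern $000$.

Finally, replace each point $t$ of pattern $\pi\in\{111,001\}$ by the measure that Proposition~\ref{prop:edges}(b) gives for $t$ in $\Sg(o,t)$. The elements of this set have pattern $000$ or $\pi$. By~\eqref{eq:mean}, the indicator of $\pi$ and its negative are both convex on it, so the new measure gives mass exactly $1$ to $\pi$. An edge at $o$ with pattern $\pi$ has value $b$ at $(a,b,b)$, so its class is $\kappa$.

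No step increases the integral of any $h$. Splitting the final measure according to patterns gives $\nu_\vee$, $\nu_\wedge$ and $\nu_0$.
\end{proof}

\begin{definition}
For $z,y\in Z$, the \emph{join} $z\vee y$ is the random element $t[z,y]\in Z$ with $t\sim\nu_\vee$. A triple $(a,c,b)\in\Theta$ is \emph{clean} if $t(a,c,b)=a$ for all $t\in\supp(\nu_0)$. We say that $c$ \emph{absorbs} $b$ over $a$ if this triple is clean and $t(a,c,b)=c$ for all $t\in\supp(\nu_\vee)$. We say that $z$ \emph{absorbs} $y$ if $z_v$ absorbs $y_v$ over $x^*_v$ for every $v$.
\end{definition}

The patterns show that $(a,c,b)$ is clean whenever $c=a$, $b=a$ or $c=b$. They also show that $c$ absorbs both $a$ and $c$ over $a$, and that $x^*\vee y=y$.

In a lattice, \eqref{eq:join} is the submodular inequality and $\nu_0$ is not needed. In general, $\nu_0$ can have large mass and can carry away more than $y$ gains. A single clean coordinate prevents this.

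\begin{lemma}\label{lem:descent}
Let $A$ be critical with $y=y^A\in Z$, and let $z\in Z$. Suppose that $(x^*_v,z_v,y_v)$ is clean for some $v\in A$. Then either $z$ absorbs $y$, in which case $z\vee y=z$, or $\E f(z\vee y)<f(z)$.
\end{lemma}
\begin{proof}
If $t$ has pattern $001$ or $000$, then $S(t[z,y])\subseteq A$. For $t\in\supp(\nu_\wedge)$ we have $t[z,y]\in Z$, so $f(t[z,y])\ge f(y)$ by the choice of $y^A$. For $t\in\supp(\nu_0)$, the deviation set of $t[z,y]$ also misses $v$. As $A$ is critical, $f(t[z,y])\ge f(x^*)$. Applying~\eqref{eq:join} to $h(t)=f(t[z,y])-f(x^*)$ now gives $\E f(z\vee y)\le f(z)$.

Suppose that equality holds. Then all the bounds just used are tight. Since $f$ is injective, $t[z,y]=y$ on $\supp(\nu_\wedge)$ and $t[z,y]=x^*$ on $\supp(\nu_0)$. In particular, every triple $(x^*_w,z_w,y_w)$ is clean. Applying~\eqref{eq:join} to $h(t)=U_z(t[z,y])-U_z(x^*)$ gives $\E\,U_z(z\vee y)\le U_z(z)$. Hence $z\vee y=z$ with probability $1$, and $z$ absorbs $y$.
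\end{proof}

\section{Proof of Theorem~\ref{thm:merge}}\label{sec:merge}

Order $V$ linearly. Colour each critical set $A$ by the pair $(x^*_v,y^A_v)$, where $v=\min A$. There are at most $|D|^2$ colours. Suppose that, for each colour, some $m$ or fewer variables meet all critical sets of that colour. Their union would meet the deviation set of every cheap assignment, contrary to the hypothesis. So for some colour $(a_0,b_0)$, every set of at most $m$ variables misses a critical set of that colour.

List the critical sets of this colour as $A_1,\dots,A_n$, so that
\[
\min A_1\ge\min A_2\ge\dots\ge\min A_n ,
\]
and put $y^j=y^{A_j}$. Then (a) holds. All the $y^j$ have the same class $\kappa$, namely that of the edge $b_0$ at $a_0$, and we use the join for this class. The sequence has two further properties:
\begin{itemize}
\item[(P1)] $A_i\not\subseteq A_j$ for $i\ne j$, since these are distinct critical sets;
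\item[(P2)] if $v=\min A_j$ and $l\le j$, then $y^l_v\in\{x^*_v,y^j_v\}$.
\end{itemize}
For (P2), note that either $\min A_l>v$ and so $y^l_v=x^*_v$, or $\min A_l=v$ and $y^l_v=b_0=y^j_v$.

Both properties pass to subsequences, and they are all that we use about the order. It therefore suffices to prove (b) for $T=[n]$. Write $\tau_v=\tau_v([n])$ and $R=\Sg(x^*,y^1,\dots,y^n)$. Call a distribution on $R$ \emph{balanced} if its marginal at $v$ depends only on $\tau_v$. Call $z\in R$ balanced if $z_v$ depends only on $\tau_v$. We prove two statements.

\begin{theorem}\label{thm:balanced}
\begin{itemize}
\item[(a)] There is a balanced distribution $\mu$ on $R$ with $\E_\mu f<f(x^*)$.
\item[(b)] For every balanced distribution $\mu$ on $R$ there is a balanced $z\in R$ with $f(z)\le\E_\mu f$.
\end{itemize}
\end{theorem}

Together they give a cheap balanced $z\in R$. If $\tau_v$ has only one letter, then all elements of $R$ have that letter at $v$. Hence $z=z^{[n],\sigma}$ for some $\sigma\in\Sigma$, which proves Theorem~\ref{thm:merge}.

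\subsection{A balanced distribution: proof of Theorem~\ref{thm:balanced}(a)}

Define random procedures $\Cl_0,\dots,\Cl_n$ on $Z$, using an independent term for every join. The procedure $\Cl_0$ returns its input. For $j\ge1$, the procedure $\Cl_j(z)$ is:
\begin{quote}
set $z\leftarrow\Cl_{j-1}(z)$;\\
while $z$ does not absorb $y^j$, set $z\leftarrow\Cl_{j-1}(z\vee y^j)$;\\
return $z$.
\end{quote}
By induction, any output of $\Cl_j$ absorbs $y^1,\dots,y^j$. We will take $\mu$ to be the law of $\Cl_n(x^*)$.

Call $z\in Z$ \emph{$j$-safe} if for every $i\le j$ there is $v\in A_i$ at which one of the following holds:
\begin{itemize}
\item[(S1)] $z_v$ absorbs each of $y^1_v,\dots,y^j_v$ over $x^*_v$;
\item[(S2)] $z_v$ and $y^1_v,\dots,y^j_v$ all lie in $\{x^*_v,y^i_v\}$.
\end{itemize}
Joins with $y^1,\dots,y^j$ preserve both conditions. In case (S1) the label $z_v$ does not change, and in case (S2) it stays in a closed pair. In either case $(x^*_v,z_v,y^i_v)$ is clean. Clearly a $j$-safe assignment is also $(j-1)$-safe.

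\begin{lemma}\label{lem:safe}
If $z$ is $j$-safe, then $\Cl_j(z)$ terminates almost surely and $\E f(\Cl_j(z))\le f(z)$.
\end{lemma}
\begin{proof}
We use induction on $j$. Every assignment that occurs during the run is $j$-safe, so the statement applies to each call of $\Cl_{j-1}$. By Lemma~\ref{lem:descent}, each iteration of the loop strictly decreases the conditional expectation of $f$. Since $Z$ is finite, the decrease is bounded away from zero and $f$ is bounded on $Z$. So the expected number of iterations is finite, and the inequality follows by optional stopping.
\end{proof}

\begin{lemma}
$\Cl_n(x^*)$ terminates almost surely, its output lies in $R$, and $\E f(\Cl_n(x^*))<f(x^*)$.
\end{lemma}
\begin{proof}
We have $\Cl_1(x^*)=y^1$, which is cheap. Let $j\ge2$, and let $z$ be a possible output of $\Cl_{j-1}(x^*)$. We claim that $z$ is $j$-safe.

For $i<j$, use (P1) to choose $v\in A_i\setminus A_j$. The label $z_v$ absorbs $y^1_v,\dots,y^{j-1}_v$, and it absorbs $y^j_v=x^*_v$. So (S1) holds. For $i=j$, take $v=\min A_j$. Since $z\in\Sg(x^*,y^1,\dots,y^{j-1})$ and the pair $\{x^*_v,y^j_v\}$ is closed, (P2) gives (S2).

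As $\Cl_{j-1}(z)=z$, the rest of the run of $\Cl_j(x^*)$ is a run of $\Cl_j(z)$. By Lemma~\ref{lem:safe} it terminates almost surely and does not increase the expected cost. The lemma follows by induction on $j$, and the output lies in $R$ because joins preserve $R$.
\end{proof}

\begin{lemma}
The law of $\Cl_n(x^*)$ is balanced.
\end{lemma}
\begin{proof}
Fix $v$, and put $a=x^*_v$ and $b_j=y^j_v$. Joins and absorption are defined coordinatewise, so the procedure can be run on the single coordinate $v$. Let $\mathrm{cl}_j$ be the resulting transition kernel on labels. It is substochastic, since we allow runs that do not terminate.

First, whenever $\Cl_j(z)$ terminates almost surely, its marginal at $v$ is $\mathrm{cl}_j(z_v)$. This follows by induction on $j$. Until the first loop test at which the label at $v$ absorbs $b_j$, the global loop keeps running, and that label evolves as in the one-coordinate procedure. From then on it absorbs all of $b_1,\dots,b_j$, so no further join changes it.

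Second, $\mathrm{cl}_j$ depends only on $\red(ab_1\cdots b_j)$. If $b_j\in\{a,b_1,\dots,b_{j-1}\}$, then every output of $\mathrm{cl}_{j-1}$ absorbs $b_j$. The loop is not entered, and $\mathrm{cl}_j=\mathrm{cl}_{j-1}$. Otherwise $b_j$ is appended to the reduced word, and $\mathrm{cl}_j$ is determined by $\mathrm{cl}_{j-1}$, $a$ and $b_j$.

So the marginal $\mathrm{cl}_n(a)$ depends only on $\tau_v$.
\end{proof}

\subsection{Rounding: proof of Theorem~\ref{thm:balanced}(b)}

A balanced distribution is an LP solution of the instance in which variables with the same $\tau_v$ have been identified. Theorem~\ref{thm:kkr} does not round it directly, because its labels need not extend to feasible solutions of that instance. We therefore pass to a larger instance in which they do.

Let $\beta$ be the minimum of $\E_\mu f$ over balanced distributions, attained at $\mu^*$. This is a linear program. By duality there are functions $\varphi_v:D\to\Q$ such that $\sum_{v:\tau_v=\tau}\varphi_v=0$ for every word $\tau$, and
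\[
\Delta(x):=f(x)+\sum_v\varphi_v(x_v)-\beta\ge0\qquad\text{for all }x\in R .
\]
For balanced $z$ the sum over $v$ vanishes. It thus suffices to find a balanced $z\in R$ with $\Delta(z)=0$. Let $\delta>0$ be a lower bound on the positive values of $\Delta$, and put $B=\sum_v\max_a|\varphi_v(a)|$.

Let $w_v$ be the word $x^*_vy^1_v\cdots y^n_v$, of length $\ell=n+1$. Choose $N_1$ by Corollary~\ref{cor:ramsey} for words of length $\ell$ and $|D|$ colours. Choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
\varepsilon B\,|\RS(N_1,\ell)|<\delta .
\end{equation}
Partition the distributions on $D$ into finitely many cells of $\ell_1$-diameter at most $\varepsilon$. Choose $N_2$ by Corollary~\ref{cor:ramsey} for words of length $N_1$, with these cells as the colours.

For $F:D^{[N_2]}\to D$ and $e\in\RS(N_2,\ell)$, define $F_e\in D^V$ by $(F_e)_v=F(w_v\circ e)$. Call $F$ \emph{admissible} if $F_e\in R$ for all $e$.

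\begin{lemma}\label{lem:lift}
There is a random admissible $F$ such that $\E f(F_e)\le\beta$ for every $e\in\RS(N_2,\ell)$.
\end{lemma}
\begin{proof}
Let $f_R$ equal $f$ on $R$ and $\infty$ elsewhere. It admits $\omega$, because $R$ is closed. Given positive integers $m_e$, consider the instance
\[
\mathcal J(F)=\sum_em_e\,f_R(F_e),
\]
whose variables are the words $w_v\circ e$. Give every term the distribution $\mu^*$. This is consistent, since $\red(w_v\circ e)=\tau_v$ and $\mu^*$ is balanced. So we have a solution of the basic LP relaxation with value $\beta\sum_em_e$.

We check that every label used by this solution extends to a feasible assignment. Such a label of the variable $w_v\circ e$ equals $t(w_v)$ for some $\ell$-ary term $t$, because $\mu^*$ is supported on $R$. Choose positions $i_1,\dots,i_\ell$ with $e(i_j)=j$, and define
\[
F(w)=t(w(i_1),\dots,w(i_\ell)).
\]
Then $F(w_v\circ e)=t(w_v)$. For every $e'$, the assignment $F_{e'}$ is obtained by applying $t$ to assignments from the list $x^*,y^1,\dots,y^n$. So it lies in $R$, and $F$ is admissible.

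Our LP solution is therefore feasible for $\bar{\mathcal J}$. Theorem~\ref{thm:kkr} gives an admissible $F$ with $\sum_em_ef(F_e)\le\beta\sum_em_e$, where $F$ is defined arbitrarily on words that are not variables. By continuity such an $F$ exists for all nonnegative real weights, and the minimax theorem completes the proof.
\end{proof}

Colour each word $w\in D^{[N_2]}$ by the cell containing the law of $F(w)$. Corollary~\ref{cor:ramsey} gives $e_2\in\RS(N_2,N_1)$ such that, for $w\in D^{[N_1]}$, the colour of $w\circ e_2$ depends only on $\red(w)$.

Let $e=e_1\circ e_2$ with $e_1\in\RS(N_1,\ell)$. If $\tau_v=\tau_{v'}$, then the laws of $(F_e)_v$ and $(F_e)_{v'}$ are within distance $\varepsilon$. Since the $\varphi_v$ sum to zero over each set of variables with equal $\tau_v$, we get $\E\sum_v\varphi_v((F_e)_v)\le\varepsilon B$. By Lemma~\ref{lem:lift}, $\E\,\Delta(F_e)\le\varepsilon B$, and so
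\[
\Pr[\Delta(F_e)>0]\le\varepsilon B/\delta .
\]
By~\eqref{eq:eps} and the union bound, there is one admissible $F$ such that $\Delta(F_{e_1\circ e_2})=0$ for all $e_1\in\RS(N_1,\ell)$.

Fix this $F$, and colour $w\in D^{[N_1]}$ by the label $F(w\circ e_2)$. A second application of Corollary~\ref{cor:ramsey} gives $e_1$ such that $F(w_v\circ e_1\circ e_2)$ depends only on $\red(w_v)=\tau_v$. Then $z=F_{e_1\circ e_2}$ is a balanced element of $R$ with $\Delta(z)=0$. This proves Theorem~\ref{thm:balanced}, and with it Theorems~\ref{thm:merge} and~\ref{thm:pin}.

\appendix
\section*{Appendix: Proofs for Section~\ref{sec:edges}}

\subsection*{Proof of Proposition~\ref{prop:edges}}

\paragraph{Part (a).}
Put $U=U_o-U_o(o)$. This function is convex, vanishes at $o$ and is positive elsewhere. Let $\alpha>0$ be the maximum of $-h(x)/U(x)$ over $x\in Q\setminus\{o\}$. Then $h+\alpha U$ is convex and nonnegative on $Q$. Its zero set is closed and contains $o$ and at least one other point. Among the closed subsets of this zero set that properly contain $\{o\}$, choose a minimal one, $Q'$. Note that $h=-\alpha U<0$ on $Q'\setminus\{o\}$.

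Let $e\in Q'\setminus\{o\}$ and put $h_e=U_e-U_e(o)$, so that $h_e(e)<0$. Let $\alpha_e>0$ be the maximum of $-h_e/U$ over $Q'\setminus\{o\}$. As before, the zero set of $h_e+\alpha_eU$ in $Q'$ is closed and properly contains $\{o\}$. By minimality it is all of $Q'$. Thus $h_e=-\alpha_eU$ on $Q'$, and so $e$ is the unique maximizer of $U$ on $Q'$. This holds for every $e\in Q'\setminus\{o\}$. Hence $Q'$ has exactly two elements, and the one different from $o$ is the required edge.

\paragraph{Part (b).}
Regard the values $h(x)$, $x\in Q\setminus\{o\}$, as real unknowns, and set $h(o)=0$. Consider the finite homogeneous system that consists of the convexity inequalities~\eqref{eq:fpol} and the inequalities $h(e)\ge0$ for the edges $e\in Q$ at $o$. By part (a), this system implies $h(q)\ge0$. By the Farkas lemma, the linear form $h(q)$ is a nonnegative combination of the forms in the system. Let $\nu(e)$ be the coefficient of $h(e)$. Then $h(q)-\sum_e\nu(e)h(e)\ge0$ for every convex $h$ with $h(o)=0$. \qed

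\end{document}
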